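# The cost of computational leakage: optimal quantum search with imperfections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study search among $N=2^n$ items when every qubit suffers an independent random gate error just before and just after each oracle call. For Grover's algorithm we derive the two-level description by leakage and stochastic rotation, with no fitted parameters and an error bound uniform in time. We then optimize over all algorithms, with unlimited error correction between calls. If the leakage rate $\gamma$ satisfies $\sqrt{n/N}\ll\gamma\ll1$, the best success probability with $T$ calls is $4u/(1+u)^2+o(1)$, where $u=\min\{1,2T/\gamma N\}$. The stochastic rotation can thus be corrected, whereas leakage fixes the cost of near-certain success at $\gamma N/2$ calls. This raises the best previous lower bound by a factor of order $\log N$, and an explicit algorithm attains the constant.

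---

Unstructured search is a standard test of whether a quantum speed-up survives on real hardware. Grover's algorithm (GA) [1] finds one marked item among $N=2^n$ with about $(\pi/4)\sqrt N$ oracle calls, which is optimal on a perfect computer [2].

Imperfect gates raise two questions. One is how they change the GA itself. The other is how much of the damage a different algorithm, or error correction, can undo. The second question arises even on a fault-tolerant computer if the oracle acts on unencoded qubits, because the gates next to it are then unprotected.

On the first question, Song and Kim [3] simulated the GA with randomly tilted Hadamard gates. They reproduced their data with a two-level model containing leakage out of the plane of the ideal evolution and a stochastic rotation within it. The model was postulated, and both of its parameters were fitted. Azuma [4] developed a large-$n$ perturbation series for phase flips. Shapira, Mozes and Biham [5] treated isotropic Hadamard errors and found a threshold angle of order $n^{-1/2}N^{-1/4}$. Shenvi, Brown and Whaley [6] analyzed a fluctuating oracle phase, which causes no leakage.

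On the second question, Regev and Schiff [7] showed that an oracle which fails to act with a fixed probability permits no speed-up. Rosmanis [8] proved the same for noise that strikes the whole query register at once, and Ref. [9] extends both bounds to other functions. For independent single-qubit errors the timing matters. Shen and Choi [10] showed that a speed-up survives if errors occur only after the oracle, or if the oracle can be run in short fractions. For depolarizing errors of probability $\lambda$ on both sides of a full call, the best bound known to us is again due to Rosmanis [11]: near-certain success needs about $\lambda N/1500$ calls. That bound uses only one noisy qubit and does not grow with $n\lambda$. As far as we know, the leading constant has not been determined in any of these models.

In this paper, we first derive the two-level model from the gate errors and compute its parameters. We then bound the success probability of every algorithm, at every noise strength, in terms of the leakage rate. Finally, we construct an algorithm that meets this bound when the noise is weak.

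Let us fix the notation. The target is $|j\rangle$, with bits $j_q$, and $|s\rangle$ is the uniform superposition. An ideal iteration is $G=DO$, where $O=1-2|j\rangle\langle j|$, and $D=2|s\rangle\langle s|-1$ is implemented with two layers of Hadamard gates $H$. Let $P$ project onto the plane spanned by $|s\rangle$ and $|j\rangle$, with orthonormal basis $\{|j_\perp\rangle,|j\rangle\}$, and let $P^\perp=1-P$. In this plane $G$ is a rotation by $\omega=2\arcsin N^{-1/2}$. On its complement $G=-1$.

As in Ref. [3], each gate $H=\vec n\cdot\vec\sigma$ is replaced by $(\vec n\cos\delta+\vec e\sin\delta)\cdot\vec\sigma$. Here $\vec e$ is a uniformly random unit vector orthogonal to $\vec n$, and $\delta$ is uniform in $(-\epsilon/2,\epsilon/2)$. We take the errors of different gates to be independent. The faulty gate equals $[\cos\delta+i\sin\delta\,(\vec e\times\vec n)\cdot\vec\sigma]H$. On average it is therefore $H$ followed by the channel

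$$
\Lambda(\rho)=(1-\lambda)\rho+\sum_{\mu=1}^3\lambda_\mu\tau_\mu\rho\tau_\mu,\qquad \lambda=\sum_\mu\lambda_\mu, \tag{1}
$$

with $\tau_1=Y$, $\tau_2=(X-Z)/\sqrt2$, $\tau_3=H$, $\lambda_1=\lambda_2=\lambda/2$, $\lambda_3=0$ and $\lambda=\langle\sin^2\delta\rangle\simeq\epsilon^2/12$.

More generally, we allow any channel of the form (1) that commutes with conjugation by $H$, where the $\tau_\mu$ are Pauli matrices along three orthogonal axes. This includes depolarizing noise. An averaged iteration consists of $O$, $\Lambda^{\otimes n}$, $D$, $\Lambda^{\otimes n}$, in that order.

With $z_\mu=\langle0|\tau_\mu|0\rangle$ and $x_\mu=\langle+|\tau_\mu|+\rangle$, define

$$
\gamma=n\sum_\mu\lambda_\mu(1-z_\mu^2)=n\sum_\mu\lambda_\mu(1-x_\mu^2),\qquad
\Gamma=\sum_{q=1}^n\sum_\mu\lambda_\mu\big[x_\mu-(-1)^{j_q}z_\mu\big]^2 . \tag{2}
$$

The two forms of $\gamma$ agree because $\Lambda$ commutes with conjugation by $H$. Since $x_\mu^2+z_\mu^2\le1$, we have $n\lambda/2\le\gamma\le n\lambda$ and $\Gamma\le2n\lambda$. For the tilted gates,

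$$
\gamma=\tfrac34n\lambda\simeq\frac{n\epsilon^2}{16},\qquad \Gamma=n_0\lambda\simeq\frac{n_0\epsilon^2}{12}, \tag{3}
$$

where $n_0$ is the number of zero bits of $j$.

We now derive the two-level model for $\gamma\le1$ and $n\ge2$. Estimates are in trace norm, with absolute constants. Let $\rho_t$ be the averaged state after $t$ iterations, starting from $|s\rangle$. Label the $3n$ single-qubit errors by $k=(q,\mu)$, and put $\mathcal L\rho=\sum_k\lambda_k(\tau_k\rho\tau_k-\rho)$. Then $\Lambda^{\otimes n}=1+\mathcal L+O(\gamma^2)$, so

$$
\rho_{t+1}=G\rho_tG^\dagger+\mathcal L(G\rho_tG^\dagger)+D\,\mathcal L(O\rho_tO)\,D+O(\gamma^2). \tag{4}
$$

Both $O$ and $D$ commute with $P$. We consider in turn how the blocks of $\rho_t$ contribute to $\sigma_{t+1}=P\rho_{t+1}P$.

First take $\sigma_t$ itself. In the plane, $P\tau_kP=\mathrm{diag}(x_\mu,(-1)^{j_q}z_\mu)+O(\omega)$, and both $O$ and $D$ equal $\mathrm{diag}(1,-1)+O(\omega)$. Each noise layer therefore damps the diagonal entries at rate $\gamma$ and the off-diagonal entries at rate $\gamma+\Gamma/2$. The contribution is $e^{\mathcal A}\sigma_t+O(\gamma^2+\gamma\omega)$, where

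$$
\mathcal A\sigma=-i\omega[\tilde Y,\sigma]-2\gamma\sigma+\tfrac{\Gamma}{2}(\tilde Z\sigma\tilde Z-\sigma) \tag{5}
$$

and $\tilde Y,\tilde Z$ are the Pauli matrices of the plane.

Secondly, the leaked block $P^\perp\rho_tP^\perp$ returns a weight of at most $\lambda\|\sum_kP^\perp\tau_kP\tau_kP^\perp\|_\infty$ per layer. We have $P\le2|s\rangle\langle s|+2|j\rangle\langle j|$. Acting on either of these product states, $\tau_k$ gives a combination of that state and the state whose $q$th factor is replaced by the orthogonal one. The $n$ states of the latter kind are orthonormal. The operator norm is thus at most $12$, and the contribution is $O(\lambda)$.

Thirdly, the coherence $\chi_t=P\rho_tP^\perp$ and its adjoint contribute $\mathcal C\chi_t$, where $\mathcal C$ is a fixed real-linear map of norm $O(\gamma)$. Since $G=-1$ outside the plane, Eq. (4) gives $\chi_{t+1}=-\chi_t+O(\gamma+\omega)$. Consecutive contributions therefore nearly cancel: $e^{\mathcal A}\mathcal C\chi_t+\mathcal C\chi_{t+1}=O(\gamma^2+\gamma\omega)$.

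Using $\gamma\omega=O(\lambda)$, we obtain

$$
\sigma_{t+2}=e^{2\mathcal A}\sigma_t+O(\lambda+\gamma^2). \tag{6}
$$

The map $e^{\mathcal A}$ is $e^{-2\gamma}$ times a channel. The errors hence sum geometrically to $O((\lambda+\gamma^2)/\gamma)=O(1/n+\gamma)$, and one further step, for odd $t$, costs $O(\gamma)$. Solving Eq. (5) gives the target probability and the fidelity with the ideal state:

$$
\begin{aligned}
p_j(t)&=\tfrac12e^{-2\gamma t}\,[1-m_z(t)]+O(1/n+\gamma),\\
F(t)&=\tfrac12e^{-2\gamma t}\,[1+m_z(t)\cos2\omega t+m_x(t)\sin2\omega t]+O(1/n+\gamma),
\end{aligned} \tag{7}
$$

uniformly in $t$ and $j$. Here $\Omega^2=4\omega^2-\Gamma^2/4$, which may have either sign, and

$$
m_z=e^{-\Gamma t/2}\Big(\cos\Omega t+\frac{\Gamma}{2\Omega}\sin\Omega t\Big),\qquad
m_x=\frac{2\omega}{\Omega}\,e^{-\Gamma t/2}\sin\Omega t .
$$

Equation (5) is the continuum form of the model of Ref. [3], with phase width $W_\phi^2=12\Gamma\simeq n_0\epsilon^2$. The stochastic rotation thus depends on the target, and it vanishes to this order for $j=11\cdots1$. The approximate formula for $p_j$ in Ref. [3] is the case $\Gamma\ll\omega$, with $\Delta_\vartheta^2=\Gamma/2$.

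The values of $\gamma$ fitted there are 37 to 40 times larger than Eq. (3). They are too large for the model as stated, in which $F(t)\ge(1-\lambda)^{2nt}$. The ratio is close to $(2\pi)^2$, which suggests a different unit of angle, although we cannot confirm this.

Let us now turn to arbitrary algorithms. A noisy call is the sequence $\Lambda^{\otimes n}$, $O$, $\Lambda^{\otimes n}$. Between calls we allow any perfect, $j$-independent operation on the query register and on a workspace of any size. The imperfect GA, with a faulty initial Hadamard layer, is one such algorithm. Let $p_{\rm opt}(T)$ be the largest probability of returning $j$ with at most $T$ calls, averaged over $j$. Our main result is that, as $n\to\infty$ with $\gamma\to0$ and $\gamma\sqrt{N/n}\to\infty$,

$$
\boxed{\;p_{\rm opt}(T)=\frac{4u}{(1+u)^2}+o(1),\qquad u=\min\Big\{1,\frac{2T}{\gamma N}\Big\}.\;} \tag{8}
$$

We begin with the upper bound, which needs no assumption on $n$ or $\gamma$. The idea of following an averaged state vector is due to Regev and Schiff [7]; see also Ref. [9]. Here we average only over errors that have the same product.

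A call applies random strings $E$ before the oracle and $E'$ after it, each a tensor product of factors $1,\tau_1,\tau_2,\tau_3$. With $S=E'E$,

$$
E'OE=S\,\big(1-2E^\dagger|j\rangle\langle j|E\big).
$$

The phase of $S$ is immaterial in this part. Let $A_j^S$ be the mean of $E^\dagger|j\rangle\langle j|E$ conditioned on $S$, and let $A_j$ be its unconditional mean. Note that $\sum_jA_j=1$.

The operator $A_j^S$ is a tensor product of independent single-qubit density matrices $a^S$. The Cayley–Hamilton theorem gives $(a^S)^2=a^S-\det a^S$. Writing $a=\mathbb E\,a^S\le1$ and $d=\mathbb E\det a^S$, we get

$$
\mathbb E\,(a^S)^2=a-d\le(1-d)\,a .
$$

On one qubit, $S=\tau_\mu$ occurs with probability at least $2(1-\lambda)\lambda_\mu$. Given this event, $E$ and $E'\propto E\tau_\mu$ have the same distribution, so $a^S$ commutes with $\tau_\mu$. Also $|\mathrm{Tr}\,a^S\tau_\mu|\le|z_\mu|$, and hence $\det a^S\ge(1-z_\mu^2)/4$. It follows that $d\ge(1-\lambda)\gamma/2n$. Taking the tensor product,

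$$
A_j-\mathbb E\,(A_j^S)^2\ge gA_j,\qquad g=1-e^{-(1-\lambda)\gamma/2}. \tag{9}
$$

By deferring measurements, we may assume that the algorithm applies unitaries $U_t$ and ends with a projective measurement $\{M_k\}$. Let $|\phi_t\rangle$ be its state after $t$ calls when $O$ is replaced by $1$. This state depends only on $S_1,\dots,S_t$. Let $|\bar\psi_t\rangle$ be the mean of the true state vector, conditioned on the same strings. Then

$$
|\phi_{t+1}\rangle=U_{t+1}S_{t+1}|\phi_t\rangle,\qquad
|\bar\psi_{t+1}\rangle=U_{t+1}S_{t+1}\big(1-2A_j^{S_{t+1}}\big)|\bar\psi_t\rangle .
$$

From here on, $\mathbb E$ includes the average over $j$. Put $r=\mathrm{Re}\,\mathbb E\langle\phi_T|\bar\psi_T\rangle$ and $\ell=1-\mathbb E\|\bar\psi_T\|^2$, so that $\ell\le1-r^2$. Since $S_{t+1}$ is independent of the past, summing the changes made by each call and using Eq. (9) gives

$$
1-r=2\sum_{t<T}\mathrm{Re}\,\mathbb E\langle\phi_t|A_j|\bar\psi_t\rangle,\qquad
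\ell\ge4g\sum_{t<T}\mathbb E\langle\bar\psi_t|A_j|\bar\psi_t\rangle . \tag{10}
$$

As $\phi_t$ does not depend on $j$, we have $\mathbb E\langle\phi_t|A_j|\phi_t\rangle=1/N$. With $\tilde u=T/gN$, the Cauchy–Schwarz inequality yields

$$
(1-r)^2\le\tilde u\,\ell\le\tilde u\,(1-r^2),\qquad\text{so}\qquad r\ge\frac{1-\tilde u}{1+\tilde u}.
$$

Now split the true final state into its component along $\phi_T$ and a remainder. The first has mean weight at most $1/N$ on $M_j$. The second has mean squared norm at most $1-r^2$. By the triangle inequality,

$$
\sqrt{p_{\rm opt}(T)}\le\frac{2\sqrt{\tilde u}}{1+\tilde u}+\frac1{\sqrt N},\qquad \tilde u=\frac{T}{gN}\le1 . \tag{11}
$$

For $\gamma\to0$ we have $g\sim\gamma/2$, which proves the upper bound in Eq. (8). For $\gamma\to\infty$, with $\lambda$ bounded away from 1, near-certain success needs at least $(1-o(1))N$ calls, as many as a noiseless classical search.

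The proof also covers the controlled oracle of Ref. [11], on replacing $A_j$ by $A_j\otimes|1\rangle\langle1|$. For weak depolarizing noise, $\gamma=2n\lambda/3$, so near-certain success needs about $n\lambda N/3$ calls. This exceeds the bound of Ref. [11] by a factor $500\,n$.

It remains to attain the bound. The proof above suggests that every call should see the same amplitude on the target, and that all the norm lost should turn into a correct answer. We therefore keep the accumulated progress in a memory and expose only a small, fixed amplitude to the oracle. This use of a small catalytic component, with a seed that is later omitted, is adapted from Belovs and Yolcu [12]. Querying weakly in order to keep errors correctable is an idea of Shen and Choi [10], and has a counterpart in metrology [13].

We use three registers: a memory with basis $|\varnothing\rangle,|0\rangle,\dots,|N-1\rangle$, the query register, and a second $n$-qubit register. The last two are prepared in $|\Phi\rangle=N^{-1/2}\sum_k|k,k\rangle$. With error strings $S$ acting on the query register, the vectors $S|\Phi\rangle$ form an orthonormal basis. Let $\Pi$ project onto those with $S$ of weight at most $n/10$. This projector does not depend on the choice of Pauli axes.

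Let $\mathcal V\subset\mathbb C^N$ be spanned by the vectors $Z^w|s\rangle$, where $w$ is a bit string of weight above $n/10$. For $y\in\mathcal V$ write $|\hat y\rangle=\sum_ky_k|k,k\rangle$. This is a combination of the corresponding $Z^w|\Phi\rangle$, so $\Pi|\hat y\rangle=0$. Let $|v\rangle$ be the normalized projection of $|j\rangle$ onto $\mathcal V$. Its overlap $\eta=\langle j|v\rangle$ does not depend on $j$, and the entropy bound on binomial sums gives

$$
1-\eta^2=\frac1N\sum_{k\le n/10}\binom nk\le N^{-0.53}=o(\gamma). \tag{12}
$$

Define three isometries on $\mathcal V$, with mutually orthogonal ranges:

$$
Jy=|\varnothing\rangle|\hat y\rangle,\qquad J_0y=|y\rangle|\Phi\rangle,\qquad
J_1y=\frac1{\sqrt n}\sum_q Z_q|y\rangle\otimes Z_q|\Phi\rangle .
$$

For $i=0,1$, let $B_i(\alpha)$ be the unitary that acts as

$$
J_iy\mapsto\cos\alpha\,J_iy+\sin\alpha\,Jy,\qquad Jy\mapsto\cos\alpha\,Jy-\sin\alpha\,J_iy,
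$$

and as the identity on the complement of these two ranges.

Fix $u\in(0,1]$ and a small $b_0>0$, and let $T=u\gamma N/2$; rounding is immaterial. All estimates below hold at fixed $u$ and $b_0$, uniformly in $t$ and $j$. Set

$$
c=\frac{2}{(1+u)\gamma\sqrt N},\qquad r_t=1-\frac{2ct}{\sqrt N},\qquad b_t^2=b_0^2+1-r_t^2-2\gamma c^2t . \tag{13}
$$

Then $2\gamma c^2T=4u/(1+u)^2=1-r_T^2$, and

$$
b_t^2=b_0^2+(1-r_T)^2\,\frac tT\Big(1-\frac tT\Big)\ge b_0^2 .
$$

The quantities $1/T$, $\gamma c^2$ and $c/\sqrt N$ are all of the same order. Our assumptions give $nc^2\to0$ and $N^{-1/2}=o(c)$.

For round $t$, write $r=r_t$ and $b=b_t$, and define

$$
\sin\theta=\frac cb,\quad h=b\cos\theta,\quad c'=(2\eta^2-1)c+\frac{2\eta r}{\sqrt N},\quad
\tan\theta'=\frac{c'}{(1-2/N)h},\quad\theta_1=\sqrt n\,\theta .
$$

Thus $\theta$ and $\theta'$ are both $(1+o(1))c/b$, and $\theta_1\to0$. The memory starts in $|\varnothing\rangle$, and each round $t=0,\dots,T-1$ has four steps:

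(i) Prepare $|\Phi\rangle$ and apply $B_0(\theta)$.

(ii) Make one noisy call.

(iii) Apply $U=B_1(\theta_1)B_0(\theta')$.

(iv) Measure $\{\Pi,1-\Pi\}$. On outcome $\Pi$, keep only the memory and continue. Otherwise measure the third register in the computational basis, output the result and stop.

No step other than the call depends on $j$.

We analyze a round on the unnormalized memory vector $\psi_t=r|\varnothing\rangle+b|v\rangle$. For errors $E,E'$ with product $S=E'E$, the state after step (ii) is

$$
\Psi=(r|\varnothing\rangle+h|v\rangle)\otimes\big(S-2E'|j\rangle\langle j|E\big)|\Phi\rangle+c\,|\varnothing\rangle\otimes E'OE|\hat v\rangle . \tag{14}
$$

The vector $E'|j\rangle\langle j|E|\Phi\rangle$ has norm $N^{-1/2}$ and overlap $1/N$ with $S|\Phi\rangle$. When $S$ has weight at most $n/10$, let $K^{E,E'}$ be the memory operator obtained by projecting the result of step (iii) onto $S|\Phi\rangle$. It is one of the Kraus operators for continuing. For heavier $S$, set $K^{E,E'}=0$. These strings have total probability at most $4^n\lambda^{n/10}=o(1/T)$.

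For the lighter strings, $J^\dagger\Psi=O(c)$, and Eq. (14) gives

$$
K^{E,E'}\psi_t=(1-2/N)(r|\varnothing\rangle+h|v\rangle)+O(c/\sqrt N)\,|\varnothing\rangle+\Delta,\qquad
\Delta=\langle S\Phi|(U-1)\Psi\rangle . \tag{15}
$$

The memory vector $\Delta$ has no $|\varnothing\rangle$ component, because $U$ fixes $|\varnothing\rangle\otimes S|\Phi\rangle$. It vanishes if $S$ has weight two or more. If $S=1$, then

$$
\Delta=[(\cos\theta'-1)J_0^\dagger-\sin\theta'\,J^\dagger]\Psi=O(c^2).
$$

If $S$ is $\tau_\mu$ on qubit $q$, applying $U^\dagger$ to $|y\rangle\otimes S|\Phi\rangle$ for arbitrary $y\in\mathbb C^N$ shows that

$$
\Delta=\frac{z_\mu}{\sqrt n}\,Z_q\Big[(\cos\theta_1-1)J_1^\dagger-\sin\theta_1\big(\cos\theta'\,J^\dagger+\sin\theta'\,J_0^\dagger\big)\Big]\Psi .
$$

Put $\zeta=\langle j|S|j\rangle=(-1)^{j_q}z_\mu$. Since $|v\rangle=|j\rangle+o(1)$, we have $J_1^\dagger\Psi=n^{-1/2}[h\zeta|v\rangle+o(1)]$. Also $J_0^\dagger\Psi=O(N^{-1/2})$. Hence

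$$
\Delta=-z_\mu Z_q\Big[\tfrac12\theta^2h\,\zeta|v\rangle+\theta J^\dagger\Psi\Big]+o(c^2). \tag{16}
$$

An overall phase of $S$ does not affect these estimates. In every case, then, $K^{E,E'}\psi_t=\psi_t+O(c^2)$. Two or more errors occur with probability $O(\gamma^2)$, so together they change the mean by only $O(\gamma^2c^2)=o(1/T)$. Two cases remain.

With no error, which has probability $1-o(1)$, Eq. (14) gives $J^\dagger\Psi=-c'|v\rangle$ and $J_0^\dagger\Psi=(1-2/N)h|v\rangle$. The angle $\theta'$ merges these into the single amplitude $[(1-2/N)^2h^2+c'^2]^{1/2}$. The amplitude of $|\varnothing\rangle$ is $(1-2/N)r-2\eta c/\sqrt N$. Using Eq. (12),

$$
K^{1,1}\psi_t=\psi_t-\frac{2c}{\sqrt N}|\varnothing\rangle+\frac{2rc}{b\sqrt N}|v\rangle+o(1/T). \tag{17}
$$

A single error of type $\mu$ has total probability $2n\lambda_\mu(1+o(1))$, and it is equally likely to precede or follow the oracle. Since $\frac12(SO+OS)|j\rangle=-\zeta|j\rangle$, the mean of $J^\dagger\Psi$ over the two positions is $-c\zeta|v\rangle+o(c)$. Equation (16) then gives a mean $\Delta$ of $(z_\mu^2c^2/2b)|v\rangle+o(c^2)$. With $h=b-c^2/2b+o(c^2)$, Eq. (15) becomes

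$$
\tfrac12\big(K^{S,1}+K^{1,S}\big)\psi_t=\psi_t-(1-z_\mu^2)\frac{c^2}{2b}|v\rangle+o(c^2). \tag{18}
$$

The rotation $B_1$ has thus restored the part of the error that flips no bit.

Let $K_t=\mathbb E\,K^{E,E'}$. Summing Eqs. (17) and (18) with their probabilities, and comparing with Eq. (13), we find

$$
K_t\psi_t=\Big(r-\frac{2c}{\sqrt N}\Big)|\varnothing\rangle+\Big(b+\frac{2rc}{b\sqrt N}-\frac{\gamma c^2}{b}\Big)|v\rangle+o(1/T)=\psi_{t+1}+o(1/T). \tag{19}
$$

Next we show that the weight lost in Eq. (18) produces the right answer. Let $j'$ be $j$ with bit $q$ flipped, and put $\Xi=|\varnothing\rangle\otimes(1-\Pi)|j',j\rangle$. This vector is orthogonal to the ranges of all three isometries, so $U$ fixes it. Moreover $|j',j\rangle=N^{-1/2}\sum_w\pm X_qZ^w|\Phi\rangle$, and $X_qZ^w$ has weight at least $|w|$. Therefore $\|\Pi|j',j\rangle\|^2\le1-\eta^2$.

After a single error $\tau_\mu$ on qubit $q$, on either side of the oracle, the probability of stopping with output $j$ is thus at least

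$$
|\langle\Xi|\Psi\rangle|^2=c^2|\langle j'|S|j\rangle|^2+o(c^2)=c^2(1-z_\mu^2)+o(c^2).
$$

Let $L_t$ be the column of all Kraus operators of round $t$ that stop with output $j$, including the square roots of the error probabilities. Summing over single errors,

$$
\|L_t\psi_t\|^2\ge2\gamma c^2(1-o(1)). \tag{20}
$$

Finally, we compare $\psi_t$ with the actual run. By convexity, the continuing branch of round $t$ maps $|\xi\rangle\langle\xi|$ to an operator no smaller than $K_t|\xi\rangle\langle\xi|K_t^\dagger$. In particular, $\|K_t\xi\|^2+\|L_t\xi\|^2\le\|\xi\|^2$. With $\xi_t=K_{t-1}\cdots K_0|\varnothing\rangle$, the success probability is at least $\sum_t\|L_t\xi_t\|^2$.

The difference $e_t=\psi_t-\xi_t$ has $\|e_0\|=b_0$, and Eq. (19) gives $e_{t+1}=K_te_t+o(1/T)$. Hence $e_t$ stays bounded, and

$$
\sum_t\|L_te_t\|^2\le\sum_t\big(\|e_t\|^2-\|K_te_t\|^2\big)\le b_0^2+o(1).
$$

By Eq. (20) and the triangle inequality, the square root of the success probability is at least

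$$
\sqrt{2\gamma c^2T}-b_0-o(1)=\frac{2\sqrt u}{1+u}-b_0-o(1)
$$

for every target $j$. Letting $b_0\to0$ after $n\to\infty$ proves Eq. (8) for fixed $u$. Monotonicity in $T$ extends it to all $T$.

The condition $nc^2\to0$ was needed only for $B_1$. If that rotation is omitted, $c\to0$ suffices, and $\Delta$ vanishes for single errors. Such an error then also leaves an amplitude of modulus $c|z_\mu|+o(c)$ on $|\varnothing\rangle|j,j\rangle$, which stops the run with the right answer. The same proof attains the right side of Eq. (8) with $\gamma$ replaced by $n\lambda$. Throughout the wider range $N^{-1/2}\ll\gamma\ll1$, the cost is therefore determined to within a factor $n\lambda/\gamma\le2$, which is $4/3$ for the tilted gates.

In summary, we have derived the two-level description of Grover's algorithm with imperfections and found the best performance of any search algorithm under the same errors. The two mechanisms play different roles. The stochastic rotation $\Gamma$ damps the oscillations of the GA, but it drops out of the optimum. Leakage cannot be corrected, and for $\sqrt{n/N}\ll\gamma\ll1$ it sets the number of calls needed for success probability $p\in(0,1)$ at

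$$
T\sim\frac{\gamma N}{2}\,\frac{1-\sqrt{1-p}}{1+\sqrt{1-p}} .
$$

For tilted Hadamard gates the prefactor is $n\epsilon^2N/32$. Our algorithm assumes that operations away from the oracle are perfect, and we have counted calls rather than gates. The bound (11) holds at every noise strength, but the exact constant outside the stated range remains open.

---

[1] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[2] C. Zalka, Phys. Rev. A **60**, 2746 (1999).

[3] P. H. Song and I. Kim, *Computational leakage: Grover's algorithm with imperfections*, arXiv:quant-ph/0010075.

[4] H. Azuma, Phys. Rev. A **65**, 042311 (2002); arXiv:quant-ph/0504033.

[5] D. Shapira, S. Mozes and O. Biham, *The effect of unitary noise on Grover's quantum search algorithm*, arXiv:quant-ph/0307142.

[6] N. Shenvi, K. R. Brown and K. B. Whaley, *Effects of noisy oracle on search algorithm complexity*, arXiv:quant-ph/0304138.

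[7] O. Regev and L. Schiff, *Impossibility of a quantum speed-up with a faulty oracle*, Proc. ICALP 2008, p. 773.

[8] A. Rosmanis, *Quantum search with noisy oracle*, arXiv:2309.14944.

[9] M. Agarwal, S. Rao and F. Song, *Noisy quantum query complexity via fractional block sensitivity*, arXiv:2610.00506.

[10] R. Shen and S. Choi, *Oracle distillation*, arXiv:2609.31596.

[11] A. Rosmanis, *Addendum to "Quantum search with noisy oracle"*, arXiv:2405.11973, Theorem 1. The depolarizing rate used there is $4\lambda/3$ in our notation.

[12] A. Belovs and D. Yolcu, *One-way ticket to Las Vegas and the quantum adversary*, arXiv:2301.02003.

[13] S. Zhou and L. Jiang, Phys. Rev. Research **2**, 013235 (2020).
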